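\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\bs{\bigskip}
\def\ms{\medskip}
\def\ssk{\smallskip}
\def\nin{\noindent}
\def\a{\alpha}
\def\la{\lambda}
\def\Si{\Sigma}
\def\C{{\mathbf C}}
\def\FF{{\mathbf F}}
\def\PP{{\mathbf P}}
\def\ZZ{{\mathbf Z}}
\def\OO{{\mathcal O}}
\def\Gr{{\rm Gr}}

\begin{document}
\title[First Milnor cohomology along one hyperplane]
{First Milnor cohomology of an arrangement along one hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a combinatorial upper bound for each non-unipotent eigenspace
of the first Milnor cohomology of a hyperplane arrangement. It uses
only the degree $d$ and the multiplicities along one hyperplane. For
an eigenvalue of order $m\ge3$ it lowers the bound of Cohen, Dimca and
Orlik by at least $d/m-1$, or down to zero. We deduce that the lower
bound of Budur, Dimca and Saito is exact for reduced multinets under
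conditions weaker than theirs; for three classes a condition on a
single line is enough. We also prove the converse of their theorem for
$m=3$, with an exact combinatorial formula, when fewer than half of
the lines contain a point of multiplicity $6,9,12,\dots$
\end{abstract}
\keywords{hyperplane arrangement, Milnor fiber, monodromy, multinet}
\subjclass[2020]{32S22}
\maketitle

\centerline{\bf Introduction}

\bs
Let $f$ be a reduced product of $d$ linear forms on $\C^n$ which span
a space of dimension at least 3. Write $F_f=f^{-1}(1)$, and let
$b_1(F_f)_{\la}$ be the dimension of the $\la$-eigenspace of the
monodromy on $H^1(F_f,\C)$. This number depends only on the order of
$\la$, and it is zero unless the order divides $d$. It is not changed
by a general linear section of dimension 3, see [BDS], (0.1). So we
take $n=3$. Then $f$ defines a union $Z=Z_1\cup\dots\cup Z_d$ of
non-concurrent lines in $Y=\PP^2$. Let $U=Y\setminus Z$, let $m_y$ be
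the number of lines through $y$, and for $m\ge2$ put
$$\Si(m)=\{y\in Z\mid m_y\ge3,\ m_y\in m\ZZ\}.$$

Consider a partition $I_1,\dots,I_m$ of $\{1,\dots,d\}$ with $m\ge3$.
Let $B$ be the set of points lying on lines of two different classes,
and suppose
$$|I_c|=d/m,\quad\#\{i\in I_c\mid y\in Z_i\}=m_y/m\quad
(\forall\,c,\ \forall\,y\in B).\leqno(0.1)$$
If moreover $\bigcup_{i\in I_c}Z_i\setminus B$ is connected for each
$c$, the partition is a {\it reduced $m$-multinet} [FY]. It is a
{\it net} if $m_y=m$ on $B$. Theorem~1 of Budur, Dimca and Saito [BDS]
shows that (0.1) implies
$$b_1(F_f)_{\la}\ge m-2\quad\hbox{for}\quad\la^m=1.\leqno(0.2)$$
It gives the equality under three more assumptions: the partition is a
net, $\la$ is primitive, and a nonresonance condition holds. For a net
the last condition says that, in some class, {\it no} line meets
$\Si(m)\setminus B$.

Our aim is an upper bound which can be compared with (0.2). For $\la$
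of order $m$, Cohen, Dimca and Orlik ([CDO], Th.~13, extending [Li])
proved that for every $i$
$$b_1(F_f)_{\la}\le N_i:=\sum_{y\in\Si(m)\cap Z_i}(m_y-2).
\leqno(0.3)$$
Under (0.1) we have $N_i\ge(m-2)d/m$, so that (0.3) is far from (0.2).
For $j\ge0$ define
$$\aligned
R_{i,j}&=\{y\in\Si(m)\cap Z_i\mid j\le m_y-m_y/m-2\},\\
\delta_{i,j}&=\min\Bigl\{\,|T|\ \Big|\ T\subset R_{i,j},\
\sum_{y\in R_{i,j}\setminus T}(m_y+mj)<d+mj\Bigr\}.
\endaligned$$
Thus $\delta_{i,0}$ is the least number of points which must be removed
from $\Si(m)\cap Z_i$ so that the remaining multiplicities add up to
less than $d$.

\ms\nin
{\bf Theorem~1.} {\it Let $\la$ have order $m\ge2$, where $m$ divides
$d$. For every line $Z_i$ we have
$$b_1(F_f)_{\la}\le\sum_{j\ge0}\delta_{i,j}\quad(m\ge3),\qquad
b_1(F_f)_{\la}\le2\sum_{j\ge0}\delta_{i,j}\quad(m=2).$$}

\nin
{\bf Corollary~1.} {\it If $N_i<d/m$ for one $i$, then
$b_1(F_f)_{\la}=0$. Otherwise we have
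$b_1(F_f)_{\la}\le N_i-d/m+1$ for $m\ge3$, and twice this bound for
$m=2$.}

\ms
The threshold $d/m$ is optimal for $m=2$ and $m=3$. For $m=3$,
Theorem~1 gives the exact value for all the monomial and full monomial
line arrangements, see Examples~(3.1). The vanishing was known when
$Z_i$ contains no point of $\Si(m)$ [Li]. When it contains one such
point, it was obtained in [Yo] for real arrangements, and in [BDY]
under an additional hypothesis. Recently Xie, Yu and Zheng [XYZ] found
a vanishing criterion of a different kind, from the Hodge index
theorem, and deduced that $b_1(F_f)_{\la}=0$ for $m\ge6$. Their
criterion concerns a quadratic form attached to the whole arrangement.

Call a point {\it heavy} if its multiplicity belongs to
$\{6,9,12,\dots\}$. The next statement contains [BDS], Th.~1(ii).

\ms\nin
{\bf Theorem~2.} {\it Assume that $Z$ carries a reduced $m$-multinet,
and let $\la^m=1$, $\la\ne1$.

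\ssk\nin
{\rm(i)} Assume that the lines of some class contain no point
$y\notin B$ with $m_y\ge3$ and $\la^{m_y}=1$. Then
$b_1(F_f)_{\la}=m-2$.

\ssk\nin
{\rm(ii)} Assume $m=3$. Let $Z_i$ be a line which has at most one heavy
point, or whose heavy points satisfy $\sum_y(m_y-2)\le d/3$. Let
$\nu_i$ be the number of points of $\Si(3)\setminus B$ on $Z_i$. Then
$$1\le b_1(F_f)_{\la}\le1+\nu_i.$$
In particular, a single such line with $\nu_i=0$ forces the equality in
$(0.2)$.}

\ms
Part (i) removes the assumptions that the multinet is a net and that
$\la$ is primitive. Part (ii) replaces a condition on $d/3$ lines by a
condition on one line.

We finally turn to the converse of (0.2) for $m=3$. Let
$K\subset\FF_3^d$ be the space of vectors $\tau$ with the following
property: at every singular point $y$ of $Z$, the $\tau_i$ with
$y\in Z_i$ have sum zero if $3$ divides $m_y$, and are all equal
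otherwise. Put $\beta_3=\dim K-1$. For $\la$ of order 3 there is the
modular inequality
$$b_1(F_f)_{\la}\le\beta_3,\leqno(0.4)$$
see Papadima and Suciu [PS]. They conjectured the equality, and proved
it when there is no heavy point.

\ms\nin
{\bf Theorem~3.} {\it Assume that more than $d/2$ of the lines contain
no heavy point, and let $\la$ have order $3$. Then
$b_1(F_f)_{\la}=\beta_3$. This number is nonzero if and only if there is
a partition satisfying $(0.1)$ with $m=3$.}

\ms
One would like to have the equality in (0.4) for every arrangement, or
at least for every reduced 3-multinet. We do not prove this, see
Remark~(3.2).

The proof of Theorem~1 is by integration. A class of type $(1,0)$ is a
closed multivalued form, and it has a canonical primitive near $Z_i$.
The leading coefficient of the primitive is a meromorphic section of a
line bundle of degree at most $-d/m$ on $Z_i$. So it must have many
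poles, and these can only lie in $\Si(m)$.

\ms
In Section 1 we construct the primitive and prove Theorem~1 and
Corollary~1. In Section 2 we prove Theorems~2 and 3. Section 3 contains
examples and a remark on the remaining cases.

\bs\bs
\centerline{\bf 1. Primitives along a line}

\bs\nin
{\bf 1.1.~Twisted forms.}
Fix $k\in[1,d-1]$, and put $\a=k/d$, $\mu_y=\a m_y$. The line bundle
$\OO_Y(-k)$ has the connection $\nabla=d+\a\,df/f$, with residue $\a$
along each $Z_i$. Let
$$V_k=\Gr_F^1H^1(F_f,\C)_{\exp(2\pi\sqrt{-1}\,k/d)}.$$
We need two facts from Hodge theory, see [Ti] and [BDS], (2.1), (2.5.3).
First, $V_k$ is the space of global logarithmic 1-forms with values in
the Deligne extension of $(\OO_U(-k),\nabla)$ to an embedded resolution
of $Z$, with residues in $[0,1)$, and these forms are $\nabla$-closed.
Secondly, the non-unipotent part of $H^1(F_f)$ is pure of weight 1, so
that
$$b_1(F_f)_{\exp(2\pi\sqrt{-1}\,k/d)}=\dim V_k+\dim V_{d-k}.
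\leqno(1.1.1)$$

Hence $\omega\in V_k$ is a rational section of $\Omega^1_Y(-k)$ which is
regular on $U$ and logarithmic at the smooth points of $Z$, and the
multivalued form
$$\eta=f^{\a}\omega$$
is closed. For a local section $h$ of $\OO_Y(-k)$, the equation
$\nabla h=\omega$ means $d(f^{\a}h)=\eta$.

For $y\in Z$, take affine coordinates $u,v$ centered at $y$, and
trivialize $\OO_Y(-k)$ on this chart in the usual way. Write
$f=\varepsilon f_y$, where $f_y(u,v)$ is the product of the $m_y$ linear
forms vanishing at $y$, and fix a branch of the unit
$\varepsilon^{\a}$. The next lemma is an instance of the usual Euler
field proof of the Poincar\'e lemma.

\ms\nin
{\bf Lemma~1.2.} {\it Near $y$ we have
$$\eta=f_y^{\a-1}P_y\,(v\,du-u\,dv)+d(f_y^{\a}h_y),\leqno(1.2.1)$$
where $h_y$ is holomorphic at $y$, and $P_y$ is a homogeneous polynomial
of degree $m_y-\mu_y-2$. Both depend linearly on $\omega$, and $P_y=0$
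unless $\mu_y\in\ZZ$ and $m_y\ge3$.}

\ms\nin
{\it Proof.}
Write $\eta=f_y^{\a-1}\theta$ with $\theta=\varepsilon^{\a}f_y\omega$.
Since $\omega$ is logarithmic, $\theta$ is holomorphic outside $y$,
hence also at $y$, and its pull-back to each line through $y$ is zero.
The field $E=u\partial_u+v\partial_v$ is tangent to these lines. So
$\iota_E\theta$ is divisible by $f_y$.

Expand $\theta=\sum_s\theta_s$ in homogeneous parts, where $u,v,du,dv$
have weight 1. Then $\iota_E\theta_s=f_yq_s$ with $q_s$ homogeneous of
degree $s-m_y$. In particular $q_s=0$ for $s<m_y$. The equation
$d\eta=0$ reads $f_y\,d\theta+(\a-1)df_y\wedge\theta=0$, and so it holds
for each $\theta_s$ separately. Thus $\eta_s=f_y^{\a-1}\theta_s$ is
closed and has weight $w_s=s-m_y+\mu_y$. By Cartan's formula
$$w_s\eta_s=d\iota_E\eta_s=d(f_y^{\a}q_s).$$
Put $h_y=\sum_{s\ge m_y}q_s/w_s$, which converges since
$w_s\ge\mu_y>0$ in this sum. Then $\eta-d(f_y^{\a}h_y)$ is the term
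$\eta_s$ with $w_s=0$, if there is one. For this term we have
$s=m_y-\mu_y<m_y$, and hence $\iota_E\theta_s=0$. So
$\theta_s=P_y(v\,du-u\,dv)$ with $\deg P_y=s-2$. If $P_y\ne0$, then
$\mu_y$ is a positive integer and $m_y\ge\mu_y+2$. The lemma follows.

\ms\nin
{\bf 1.3.~The canonical primitive.}
At a point of $Z$ the equation $\nabla h=\omega$ has at most one
holomorphic solution, because a nonzero multiple of $f^{-\a}$ is not
holomorphic there. By Lemma~(1.2) a solution exists wherever $P_y=0$.
By uniqueness these germs fit together. We denote them by $h$.

Let now $y\in Z_i$ with $\mu_y\in\ZZ$, $m_y\ge3$. Choose the coordinates
so that $Z_i=\{u=0\}$, and put $z=u/v$. Then $f_y=v^{m_y}z\,e(z)$ with
$e(0)\ne0$. The first term of (1.2.1) is
$$(z\,e(z))^{\a-1}P_y(z,1)\,dz
=d\Bigl((z\,e(z))^{\a}\sum_{j\ge0}c_{y,j}z^j\Bigr),$$
where the convergent series is obtained by termwise integration. The
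$c_{y,j}$ are linear functions of $\omega$. If $P_y\ne0$, the least $j$
with $c_{y,j}\ne0$ is the order of $P_y(z,1)$ at $z=0$. Consequently
$$c_{y,j}=0\ \ (\forall\,j\le m_y-\mu_y-2)\quad\hbox{implies}\quad
c_{y,j}=0\ \ (\forall\,j).\leqno(1.3.1)$$
Since $f_y^{\a}=v^{\mu_y}(z\,e(z))^{\a}$, we get, at the points of
$Z_i\setminus\{y\}$ close to $y$,
$$\varepsilon^{\a}h=\sum_{j\ge0}c_{y,j}\,u^jv^{-\mu_y-j}+h_y(u,v).
\leqno(1.3.2)$$

\ms
The next lemma removes one of the two terms of (1.1.1). It uses the
inflection divisor of a foliation [Pe], which was applied to pencils
with completely reducible members in [PY].

\ms\nin
{\bf Lemma~1.4.} {\it We have $V_k=0$ for $k\ge2d/3$.}

\ms\nin
{\it Proof.}
Let $0\ne\omega\in V_k$. Then $f\omega$ is a regular section of
$\Omega_Y^1(d-k)$. After removing its divisorial zeros, it defines a
foliation with finitely many singular points, of degree
$r\le d-k-2$. At a general point of $Z_i=\{u=0\}$, the first integral
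$f^{\a}h$ is $u^{\a+j}$ times a unit for some $j\ge0$. So every $Z_i$ is
invariant.

Let $\xi$ be a homogeneous vector field of degree $r$ on $\C^3$ defining
the foliation, and let $x$ be the column of coordinates. The polynomial
$\det(x,\xi x,\xi^2x)$ has degree $3r\le d-6$, and it vanishes on each
invariant line. Hence it is zero, which means that all the leaves are
contained in lines. Two invariant lines meet at a singular point. So
infinitely many of them pass through one point, and the foliation is the
pencil of lines through this point. Then the $Z_i$ are concurrent,
contrary to our assumption.

\ms\nin
{\bf 1.5.~Proof of Theorem~1.}
Take $k=d/m$, so that $\mu_y=m_y/m$. By (1.1.1) and Lemma~(1.4),
$b_1(F_f)_{\la}$ is equal to $\dim V_k$ if $m\ge3$, and to $2\dim V_k$
if $m=2$. So we have to show $\dim V_k\le\sum_j\delta_{i,j}$.

Let $\ell$ be a linear form defining $Z_i$. Let $V^j\subset V_k$ be the
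subspace of the $\omega$ whose primitive $h$ is divisible by $\ell^j$
along $Z_i\setminus\Si(m)$. We have $V^0=V_k$ and $\bigcap_jV^j=0$. For
$\omega\in V^j$ put
$$\kappa(\omega)=(h/\ell^j)|_{Z_i}.$$
This is a holomorphic section of $\OO_{Z_i}(-k-j)$ on
$Z_i\setminus\Si(m)$, and it is zero if and only if $\omega\in V^{j+1}$.

Let $y\in\Si(m)\cap Z_i$. The coefficient of $u^{j'}$ in (1.3.2) is the
sum of $c_{y,j'}v^{-\mu_y-j'}$ and a function holomorphic at $v=0$. For
$j'<j$ this coefficient vanishes, and hence $c_{y,j'}=0$. Taking $j'=j$
we see that, up to a unit,
$$\kappa(\omega)=c_{y,j}\,v^{-\mu_y-j}+(\hbox{a function holomorphic at
$y$}).$$
So $\kappa(\omega)$ has a pole of order at most $\mu_y+j$ at $y$, and the
single linear condition $c_{y,j}=0$ removes the whole pole. If
$y\notin R_{i,j}$, this condition is automatic by (1.3.1).

Choose $T\subset R_{i,j}$ as in the definition of $\delta_{i,j}$, with
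$|T|=\delta_{i,j}$. If $c_{y,j}=0$ for all $y\in T$, then the number of
poles of $\kappa(\omega)$, counted with multiplicity, is at most
$$\sum_{y\in R_{i,j}\setminus T}(\mu_y+j)<k+j.$$
A nonzero meromorphic section of $\OO_{\PP^1}(-k-j)$ has at least $k+j$
poles. Hence $\kappa(\omega)=0$. This shows
$\dim V^j/V^{j+1}\le\delta_{i,j}$, and Theorem~1 follows.

\ms\nin
{\bf 1.6.~Proof of Corollary~1.}
Keep $k=d/m$. There is nothing to prove if all the $\delta_{i,j}$
vanish. Otherwise let $j$ be the least index with $\delta_{i,j}>0$, and
put $S=\sum_{y\in R_{i,j}}(\mu_y+j)$. Then $S\ge k+j$. Since
$\mu_y+j\le m_y-2$ on $R_{i,j}$, we get $N_i\ge S\ge k$, which gives the
first assertion. Each term of $S$ is at least 1, so that
$\delta_{i,j}\le S-k-j+1$. Moreover
$$\sum_{j'>j}\delta_{i,j'}\le\sum_{j'>j}|R_{i,j'}|
=\sum_{y\in R_{i,j}}(m_y-\mu_y-2-j)\le N_i-S.$$
Adding the two inequalities gives the second assertion.

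\bs\bs
\centerline{\bf 2. Multinets}

\bs\nin
{\bf 2.1.~Proof of Theorem~2(i).}
Let $I_1$ be the class in the hypothesis, and let $f_c$ be the product
of the linear forms of $I_c$. By [FY], the $f_c$ belong to one pencil.
Let $Y'$ be the blow-up of $Y$ along $B$, with exceptional curves $E_y$.
At $y\in B$ the polynomials $f_1,f_2$ have the same multiplicity and
coprime tangent cones. So $\phi=f_1/f_2$ is a morphism $Y'\to\PP^1$,
which is nonconstant on each $E_y$. The fiber $D_1=\phi^{-1}(0)$ is the
proper transform of $\{f_1=0\}$. It is reduced and connected, and hence
all the fibers are connected by the Stein factorization. We can write
$$f=f_2^m\,p(\phi),$$
where $p$ is a polynomial of degree $m-1$ with simple roots.

Let $\la=\exp(2\pi\sqrt{-1}\,a/m)$ with $0<a<m$, and take $k=ad/m$, so
that $\a=a/m$. For $\omega\in V_k$ with primitive $h$, put $H=f_2^ah$.
Then
$$\eta=d\bigl(p(\phi)^{\a}H\bigr).$$
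The function $H$ is holomorphic at every point of $D_1$. Indeed, outside
the $E_y$ this follows from the hypothesis and Lemma~(1.2). At a point of
$D_1\cap E_y$ we use the coordinates $z,v$ of (1.3). There $v^{\mu_y}h$ is
holomorphic by (1.3.2), and $f_2^a$ is divisible by $v^{\mu_y}$.

Since $\phi$ is proper, $H$ is holomorphic on the inverse image of a
small disc, and so it is constant on the fibers there. Hence
$\eta\wedge d\phi=0$. As the fibers are connected, this gives
$$\eta=\psi(\phi)\,p(\phi)^{\a-1}d\phi$$
for a rational function $\psi$ of one variable.

In a local coordinate $s$ at any point of $\PP^1$, the form
$\psi(t)p(t)^{\a-1}dt$, if nonzero, is a unit times $s^{\sigma}ds/s$. Its
pull-back has exponent $e\sigma$ along a component of multiplicity $e$ of
the fiber. This component is not exceptional, and $\eta$ has positive
exponent along every curve in $Y$. So $\sigma>0$. At the finite points
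this says that $\psi$ is a polynomial. At infinity it says
$$\deg\psi<(m-1)(1-\a)-1=m-a-2+\a.$$
Thus $\dim V_k\le m-a-1$. The hypothesis is the same for $\la$ and
$\bar\la$, so that also $\dim V_{d-k}\le a-1$. By (1.1.1) we get
$b_1(F_f)_{\la}\le m-2$, and (0.2) gives the equality.

\ms\nin
{\bf 2.2.~Proof of Theorem~2(ii).}
Intersecting $Z_i$ with the $d/3$ lines of another class, we get
$$\sum_{y\in B\cap Z_i}m_y=d.$$
Remove from $\Si(3)\cap Z_i$ the $\nu_i$ points outside $B$ and one point
of $B$. The remaining multiplicities add up to less than $d$, and so
$\delta_{i,0}\le1+\nu_i$.

For $j\ge1$ the set $R_{i,j}$ consists of heavy points. If it has at most
one element, then $\delta_{i,j}=0$, because $m_y<d$. Under the other
hypothesis we have
$$\sum_{y\in R_{i,j}}(m_y+3j)\le3\sum_{y\in R_{i,j}}(m_y-2)\le d<d+3j,$$
and again $\delta_{i,j}=0$. The assertion now follows from Theorem~1 and
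(0.2).

\ms
Theorem~3 rests on the following lemma. Its proof is a variant of the
argument which attaches a pencil to a net, see [Yu], [FY]. The point is
that the linear relation has to be verified only on more than $d/3$ lines.

\ms\nin
{\bf Lemma~2.3.} {\it Under the hypothesis of Theorem~$3$, let
$\tau\in K$ be nonconstant. For $c\in\FF_3$, let
$I_c=\{i\mid\tau_i=c\}$, and let $f_c$ be the product of the
corresponding linear forms. Then $(0.1)$ holds with $m=3$, and
$f_0+f_1+f_2=0$ after rescaling the $f_c$.}

\ms\nin
{\it Proof.}
Call a line {\it light} if it has no heavy point. Put $d_c=|I_c|$, and let
$e_c$ be the number of light lines in $I_c$. Suppose that a point of a
light line lies on lines of two classes. By the definition of $K$ its
multiplicity is divisible by 3, hence equal to 3, and it lies on exactly
one line of each class.

Assume $e_0>0$. Then $f_1$ and $f_2$ have the same divisor on each light
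line of $I_0$. So $d_1=d_2$, and $f_1/f_2$ is a nonzero constant on such
a line. Here $d_1>0$ since $\tau$ is nonconstant. Two light lines of $I_0$
meet at a point which lies on no line of another class. Therefore the
constant is the same for all of them, say $\gamma$. The nonzero
polynomial $f_1-\gamma f_2$ vanishes on $e_0$ lines, so that
$e_0\le d_1\le(d-e_0)/2$. Thus $e_0\le d/3$. The same holds for the other
classes.

Since $e_0+e_1+e_2>d/2$, at least two classes contain light lines. Hence
$d_0=d_1=d_2=d/3$. By symmetry we may assume $e_0\ge e_1\ge e_2$, and then
$e_0+e_1>d/3$. Rescale $f_1$ and $f_0$ so that $f_1+f_2$ vanishes on the
light lines of $I_0$, and $f_0+f_2$ on those of $I_1$. The polynomial
$f_0+f_1+f_2$ has degree $d/3$ and vanishes on $e_0+e_1$ lines. So it is
zero.

A point $y\in B$ is then a zero of all three $f_c$. The least of their
multiplicities at $y$ is attained at least twice. If it were attained
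exactly twice, two of the tangent cones would coincide. This is
impossible, since the classes have no common line. So (0.1) holds.

\ms\nin
{\bf 2.4.~Proof of Theorem~3.}
A partition satisfying (0.1) with $m=3$ defines a nonconstant element of
$K$. Together with Lemma~(2.3), this shows that such a partition exists
if and only if $\beta_3>0$. By (0.4) it remains to prove
$b_1(F_f)_{\la}\ge\beta_3$ when $\beta_3>0$. As in [PS], we use pencils
to lift classes from characteristic 3.

Let $G=\pi_1(U)$ and $A=\ZZ[\la]$. Let $\chi:G\to A^*$ send the meridian
of each line to $\la$. This is well defined, since 3 divides $d$ by
Lemma~(2.3). Let $M$ be the module of crossed homomorphisms
$G\to A_{\chi}$. It is a submodule of $A^N$, for some $N$, defined by
linear equations, and so it is free. We have
$\dim H^1(G,\C_{\chi})=b_1(F_f)_{\la}$, and the coboundaries form a line.
Hence $M$ has rank $b_1(F_f)_{\la}+1$. Reduction modulo $1-\la$, followed
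by evaluation on the meridians, gives a linear map
$$M/(1-\la)M\to{\rm Hom}(G,\FF_3)\subset\FF_3^d.\leqno(2.4.1)$$

Let $\tau\in K$ be nonconstant. By Lemma~(2.3) we have a morphism
$$(f_0:f_1:f_2):U\to C:=\{t_0+t_1+t_2=0,\ t_0t_1t_2\ne0\}\subset\PP^2.$$
For $i\in I_c$ it sends a meridian of $Z_i$ to a meridian of the puncture
$t_c=0$. Since $\la^3=1$ and $0+1+2=0$ in $\FF_3$, both $\chi$ and $\tau$
are pulled back from homomorphisms on $\pi_1(C)$. This group is free, so
a crossed homomorphism on it can take arbitrary values on two free
generators. Therefore $\tau$ lifts to an element of $M$.

The nonconstant elements span $K$. So the image of (2.4.1) contains $K$,
and $b_1(F_f)_{\la}+1\ge\beta_3+1$. This proves Theorem~3.

\bs\bs
\centerline{\bf 3. Examples and Remarks}

\bs\nin
{\bf Examples~3.1.}
In (i)--(iv), $\la$ has order 3. The values of $b_1(F_f)_{\la}$ in (i)
and (ii) are known, see [MPP], [PS], and we use them to test the bounds.

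\ms\nin
(i) Let $f=(x^q-y^q)(y^q-z^q)(z^q-x^q)$ with $q\ge2$, so that $d=3q$. Each
line contains $q$ triple points with $xyz\ne0$, and one coordinate point,
of multiplicity $q$. Theorem~1 gives the bound 2 if 3 divides $q$, and 1
otherwise. These are the exact values, whereas (0.3) gives $2q-2$ and $q$
respectively. In the second case $N_i=d/3$. So the threshold in
Corollary~1 cannot be raised.

\ms\nin
(ii) Multiply the polynomial of (i) by $xyz$, so that $d=3q+3$. The
singular points on the line $x=y$ are $q$ triple points, one point of
multiplicity $q+2$, and one double point. Theorem~1 gives the bound 1 if
$q\equiv1$ mod 3, and 0 otherwise. These are again the exact values. For
$q=4$ the line $x=0$ meets $\Si(3)$ in two points of multiplicity 6, and
$\delta_{i,0}=0$ for this line. So the terms with $j\ge1$ cannot be
omitted from Theorem~1.

\ms\nin
(iii) Let $s_1,s_2,s_3$ be distinct, with $s_1s_2s_3=1$ and $s_1^3\ne1$.
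For $q\ge2$ put
$$f=\prod_{c=1}^3(x^q-s_cy^q)(y^q-s_cz^q)(z^q-s_cx^q).$$
The partition by the index $c$ is a reduced 3-multinet. It is not a net,
since the coordinate points belong to $B$ and have multiplicity $3q$. So
[BDS], Th.~1(ii) does not apply. Outside $B$ the lines of the first class
contain only double points, and Theorem~2 gives $b_1(F_f)_{\la}=1$.

\ms\nin
(iv) Take the 12 lines dual to a subgroup $\ZZ/3\times\ZZ/4$ of a smooth
cubic whose origin is a flex. The first coordinate defines a 3-net. Each
class has exactly one triple point, formed by the lines with second
coordinate $0,1,3$. So the nonresonance condition of [BDS], Th.~1(ii)
fails for every class. However, a line with second coordinate 2 has
$\nu_i=0$, and Theorem~2(ii) gives $b_1(F_f)_{\la}=1$.

\ms\nin
(v) For the Hesse arrangement we have $d=12$, and each line contains three
quadruple points. For $m=2$ we get $N_i=d/2$, and Corollary~1 gives
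$b_1(F_f)_{-1}\le2$. This is the exact value, see [BDS], (3.3)(iii). For
$m=4$ Theorem~1 gives 3, while the exact value is 2. So Theorem~1 is not
always an equality.

\ms\nin
{\bf Remark~3.2.}
For a reduced 3-multinet, Theorems~2 and 3 do not determine
$b_1(F_f)_{\la}$ if, for example, every line meets $\Si(3)\setminus B$ and
at least half of the lines contain heavy points. The difficulty lies in
Lemma~(2.3). At a heavy point an element of $K$ may distribute the lines
among the classes as $(4,1,1)$ or $(3,3,0)$, and then the $f_c$ do not lie
in a pencil. The first distribution occurs in Example~(3.1)(ii) with
$q=4$. So the second assertion of Theorem~3 is false without some
hypothesis on the heavy points. We do not know whether the first assertion
needs one.

\bs\bs
\end{document}
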